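\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\sm}{\smallskip}
\newcommand{\ot}{\otimes}
\newcommand{\co}{\colon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Zb}{\overline{\mathbb{Z}}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Ab}{\overline{A}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Transp}{Transp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
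\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{review}[theorem]{Review}
\numberwithin{equation}{section}

\begin{document}

\title{Integral conjugacy of pure sections of reductive group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Reductive group scheme, Conjugacy class, Transporter, Pure section, Canonical form.}
\subjclass[2020]{Primary 14L15; Secondary 14L30, 20G35, 15A21.}

\begin{abstract}
A section of a reductive group scheme is called pure if its centralizer has the same dimension in all fibres. We prove that two pure sections over a complete discrete valuation ring which are conjugate in the geometric generic fibre become conjugate over a finite extension of the ring. No assumption is made on the characteristic or on the type of the sections. This answers a question of Cotner, whose version for arbitrary smooth schemes with a group action is shown to have a negative answer. Our method works over normal bases of any dimension. It extends Wasow's theorem on holomorphic similarity to all complex reductive groups, and it provides every Chevalley group with an analogue of the rational canonical form over the ring of all algebraic integers.
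\end{abstract}

\maketitle

\section{Introduction}

Conjugacy in a reductive group over a ring is much finer than conjugacy over a field. If $A$ is a discrete valuation ring with uniformizer $\pi$, the matrices $\left(\begin{smallmatrix}1&\pi^n\\0&1\end{smallmatrix}\right)$, $n\ge 0$, are all similar over the fraction field, and they remain pairwise non-similar over every finite extension of $A$. Exactly one of them has a centralizer whose dimension does not jump modulo $\pi$. Sections with this property are called {\em pure}. They are the natural candidates for a preferred integral model of a conjugacy class, and one would like to know that such a model exists and is unique. \sm

For $\GL_n$ the equation $gx=yg$ is linear in $g$. This is the basis of Wasow's criterion for the similarity of holomorphic matrices (\cite{Wa}, see also \cite{Le}) and of Guralnick's work on similarity over local rings and rings of integers \cite{Gu1,Gu2}. For other groups no such linearization is available. Moreover, the centralizer of a pure section need not be flat, since its special fibre can have components without integral points \cite{C1}. Nilpotent and unipotent sections have been studied, under restrictions on the characteristic, by McNinch \cite{Mc}, Hardesty \cite{Ha} and Cotner \cite{C1}. For complex Lie algebras, families of orbits of constant dimension are described by Katsylo's theorem on sheets \cite{Ka}.

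In \cite[Question~4.27]{C2} Cotner asks whether two pure sections of a reductive group scheme over a complete discrete valuation ring which are conjugate fibre by fibre must be conjugate over a finite extension of the ring. He notes that this holds for sections which are fibrewise regular, fibrewise semisimple, or fibrewise unipotent in good characteristic. He also notes that he has no counterexample when conjugation is replaced by an action on an arbitrary smooth scheme. \sm

We show that the answer to this question is positive for all sections and in all characteristics, and that conjugacy in the special fibre need not be assumed (Theorem~\ref{thm:dvr}). In fact every connected component of the generic transporter contains an integral point. For arbitrary smooth schemes the answer is negative, already for a linear representation of $\SL_2$ (Example~\ref{ex:counter}).

The positive answer is a special case of a theorem on transporters over excellent normal domains of any dimension (Theorem~\ref{thm:main}). From the latter we also deduce Wasow's theorem for all complex reductive groups (Theorem~\ref{thm:wasow}). Its arithmetic consequence is the subject of \S\ref{sec:global}: {\em if $G$ is a split reductive group over $\ZZ$, every conjugacy class of $G(\Qb)$ whose eigenvalues are algebraic units contains an element of $G(\Zb)$ which is pure at all primes, and this element is unique up to conjugacy under $G(\Zb)$.} For $\GL_n$ it is the rational canonical form. \sm

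The proof does not study the centralizer over the base. We look instead at the normalized closure of the generic conjugacy class, or of a finite cover of it, and show that its special fibre is irreducible. Two facts are played against each other:
\begin{itemize}
\item If the special fibre were reducible, then by geometric reductivity and Grothendieck's connectedness theorem two of its components would meet in codimension one.
\item The special fibre consists of finitely many orbits, and all of them have even dimension.
\end{itemize}
Parity has been used in a similar way for associated varieties and asymptotic cones, see \cite[Th.~4.6]{Vo} and \cite{Ni}. The irreducibility of the asymptotic cone of a complex adjoint orbit goes back to \cite{BK}. Since nothing else about conjugation is needed, we work with general actions in \S\S\ref{sec:closures}--\ref{sec:conj} and specialize afterwards.

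\section{Normalized orbit closures}\label{sec:closures}

In this section we attach to a section of a $G$-scheme a normal $G$-scheme through which its orbit map factors. The point of the construction is that for a pure section the new orbit map is universally open, although the original one need not be. \sm

A {\em reductive group scheme} is a smooth affine group scheme with connected reductive geometric fibres. Base change is indicated by a subscript, and $R[X]$ is the coordinate ring of an affine $R$-scheme $X$. Until the end of \S\ref{sec:conj} we work in the following setting:
\begin{equation}\label{setting}
\begin{cases}
\hbox{$R$ is an excellent normal domain with fraction field $F$, and $S=\Spec R$;}\\
\hbox{$G$ is a reductive group scheme over $R$;}\\
\hbox{$X$ is an affine $R$-scheme of finite type with an action of $G$.}
\end{cases}
\end{equation}
Complete discrete valuation rings, rings of integers of number fields and local rings of normal complex spaces are examples of such $R$. We will use that a smooth algebra with geometrically integral fibres over a normal domain is a normal domain. In particular, $R[G]$ is one.

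\begin{definition}[Transporters and pure sections]
For $x,y\in X(R)$ the {\em transporter} $\Transp(x,y)$ is the closed subscheme of $G$ defined by $g\cdot x=y$, and $Z(x)=\Transp(x,x)$ is the {\em stabilizer} of $x$. Following \cite{C1}, we call $x$ {\em pure} if $\dim Z(x)_s$ does not depend on $s\in S$. Equivalently, the orbits of $x$ in the geometric fibres of $X$ all have the same dimension. The same definition applies to points of $X$ with values in any $R$-algebra which is a domain. Purity is preserved by base change.
\end{definition}

\begin{definition}[The scheme $Y(x,H)$]\label{def:Y}
Let $x\in X(R)$ and let $H$ be an open subgroup scheme of $Z(x)_F$. We put
\[ O=G_F/Z(x)_F \quad\hbox{and}\quad \Ot=G_F/H. \]
Both are smooth and geometrically integral $F$-schemes. The orbit $O$ is a locally closed subscheme of $X_F$, and $\Ot\to O$ is finite.

Let $B_0\subset R[G]$ be the image of $R[X]$ under the comorphism of the orbit map $g\mapsto g\cdot x$. Then $\Spec B_0$ is the schematic closure of $O$ in $X$, so that the fraction field of $B_0$ is $F(O)$. We denote by $B$ the integral closure of $B_0$ in the field $F(\Ot)\subset F(G)$ and define
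\[ Y=Y(x,H)=\Spec B. \]
\end{definition}

\begin{lemma}\label{lem:Y} We keep the notation of {\rm \ref{def:Y}}. \sm

{\rm (a)} $B$ is a normal domain which is finite over $B_0$ and contained in $R[G]$. Hence the orbit map of $x$ factors as
\[ G\xrightarrow{\ \varphi\ }Y\xrightarrow{\ \nu\ }X \]
with $\varphi$ dominant and $\nu$ finite. The preimage of $O$ in $Y_F$ is $\Ot$, and $\varphi_F$ is the quotient map $G_F\to\Ot$. \sm

{\rm (b)} $G$ acts on $Y$ in such a way that $\varphi$ and $\nu$ are equivariant, and $B^G=R$. \sm

{\rm (c)} For every geometric point $z$ of $Y$, the orbits of $z$ and $\nu(z)$ have the same dimension.
\end{lemma}

\begin{proof}
(a) The ring $B_0$ is excellent and $F(\Ot)/F(O)$ is a finite extension, whence $B$ is finite over $B_0$. The elements of $B$ lie in $F(G)$ and are integral over the normal domain $R[G]$, so they belong to $R[G]$. The preimage of $O$ is the normalization of $O$ in $F(\Ot)$. This is $\Ot$, because $\Ot$ is normal and finite over $O$. The last assertion holds by construction. \sm

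(b) Let $\mu\co R[G]\to R[G]\ot_R R[G]$ be the comultiplication. By flatness $D=R[G]\ot_R B$ is a subring of $R[G]\ot_R R[G]$. It is smooth over $B$ with geometrically integral fibres. Hence it is a normal domain, with fraction field $F(G_F\times\Ot)$. Let $b\in B$. Since $G_F\to\Ot$ is equivariant for left translation, $\mu(b)$ lies in this field. Since the orbit map is equivariant, $\mu(B_0)\subset R[G]\ot_R B_0$, and therefore $\mu(b)$ is integral over $D$. Thus $\mu(B)\subset D$, which defines the action. Finally $B^G\subset R[G]^G=R$. \sm

(c) The first orbit maps onto the second one with finite fibres.
\end{proof}

\begin{prop}\label{prop:open}
Assume that $x$ is pure. Then $\varphi\co G\to Y$ is universally open. If in addition $Z(x)_s$ is smooth for all $s\in S$, then $\varphi$ is smooth.
\end{prop}

\begin{proof}
The morphism $\varphi$ is the orbit map of $\tilde x=\varphi(1)\in Y(R)$. Each of its non-empty geometric fibres is therefore isomorphic to $Z(\tilde x)_{\bar s}$ for some geometric point $\bar s$ of $S$. This is a closed subgroup scheme of $Z(x)_{\bar s}$, and by Lemma~\ref{lem:Y}(c) it has the same dimension. Hence $\varphi$ is a dominant morphism of finite type between integral noetherian schemes, and all irreducible components of its fibres have one and the same dimension. As $Y$ is normal, such a morphism is universally open by Chevalley's criterion \cite[IV, 14.4.4]{EGA}.

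A closed subgroup scheme of full dimension in a smooth algebraic group contains the identity component, and so is smooth. Under the additional hypothesis the fibres of $\varphi$ are thus smooth. A universally open morphism of finite type with geometrically reduced fibres and reduced noetherian target is flat \cite[IV, 15.2.3]{EGA}. Hence $\varphi$ is smooth.
\end{proof}

\begin{definition}[The scheme $T(\eta)$]\label{def:T}
Let $y\in X(R)$, and let $\eta\in\Ot(F)$ satisfy $\nu(\eta)=y_F$. The homomorphism $B\to F$ given by $\eta$ maps $B_0$ into $R$. Since $B$ is integral over $B_0$ and $R$ is normal, it maps $B$ into $R$. Thus $\eta$ extends to a section $\tilde\eta\in Y(R)$. We put
\[ T(\eta)=G\times_{\varphi,\,Y,\,\tilde\eta}S. \]
This is a closed subscheme of $\Transp(x,y)$. Two cases will be of interest.
\begin{enumerate}
\item[(i)] $H=Z(x)_F$, and $x$, $y$ lie in the same orbit over an algebraic closure of $F$. Then $y_F\in O(F)$ and we take $\eta=y_F$.
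\item[(ii)] $H$ is the identity component of $Z(x)_F$, and $y_F=g\cdot x_F$ with $g\in G(F)$. We take for $\eta$ the image of $g$. Then $T(\eta)_F=gH$ is geometrically irreducible. It is the connected component of $g$ in $\Transp(x,y)_F$.
\end{enumerate}
\end{definition}

By a {\em finite extension} of a complete discrete valuation ring $A$ we mean the integral closure of $A$ in a finite extension of its fraction field. It is again a complete discrete valuation ring. The following fact is standard.

\begin{lemma}\label{lem:section}
Let $A$ be a complete discrete valuation ring and let $T\to\Spec A$ be open, surjective and of finite type. Then $T(A')\ne\emptyset$ for some finite extension $A'$ of $A$.
\end{lemma}

\begin{proof}
By openness every irreducible component of $T$ dominates $\Spec A$. Hence $T_\red$ is faithfully flat over $A$. By \cite[IV, 17.16.2]{EGA} it has a point with values in a quasi-finite faithfully flat $A$-algebra. Since $A$ is henselian, this algebra has a non-zero direct factor which is finite and flat over $A$. We divide that factor by a minimal prime and normalize.
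\end{proof}

\section{Even actions}\label{sec:even}

So far nothing prevents $T(\eta)$ from having empty fibres. We now introduce the hypothesis which will exclude this, and prove the irreducibility theorem on which the rest of the paper depends.

\begin{definition}[Even actions]\label{def:even}
We say that the action of $G$ on $X$ is {\em even} if the following conditions hold for every $R$-algebra $k$ which is an algebraically closed field.
\begin{enumerate}
\item[(E1)] Every $G(k)$-orbit in $X(k)$ has even dimension.
\item[(E2)] Every closed fibre of $X_k\to\Spec k[X_k]^{G_k}$ contains only finitely many $G(k)$-orbits.
\end{enumerate}
This property is obviously stable under base change.
\end{definition}

\begin{review}[Reductivity and connectedness]\label{review}
We need two known theorems. \sm

(P) {\em Let $G$ be a split reductive group scheme over a ring $A$, and let $B\to C$ be an equivariant surjection of commutative $A$-algebras with $G$-action. Then every element of $C^G$ has a positive power in the image of $B^G$.} This form of Seshadri's geometric reductivity \cite{Se} is \cite[Prop.~6 and Th.~12]{FvdK}. \sm

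(C) {\em Let $D$ be a complete noetherian local domain of dimension at least $3$ and let $f$ be an element of its maximal ideal. Then the punctured spectrum of $D/fD$ is connected.} This is a case of Grothendieck's connectedness theorem \cite[XIII, Th.~2.1]{SGA2}.
\end{review}

\begin{theorem}[Irreducibility of the special fibre]\label{thm:irr}
Suppose that $R=A$ is a complete discrete valuation ring with algebraically closed residue field $k$, and that the action of $G$ on $X$ is even. Let $x\in X(A)$ be any section, let $Y=Y(x,H)$ be as in {\rm \ref{def:Y}}, and put $d=\dim O$. Then $Y_k$ is irreducible of dimension $d$ and consists of finitely many orbits. In particular, it contains exactly one orbit of dimension $d$.
\end{theorem}

\begin{proof}
(I) Let $\pi$ be a uniformizer of $A$. The fibre $Y_k$ is non-empty, since $Y$ has the section $\varphi(1)$. The ring $A$ is universally catenary, and $B$ is a domain of finite type over $A$ of relative transcendence degree $d$. The dimension formula gives
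\begin{equation}\label{eq:dim}
\hgt\fp+\dim B/\fp=d+1\qquad\hbox{for all primes $\fp\subset B$ containing $\pi$.}
\end{equation}
The primes minimal over $\pi B$ have height $1$. Hence all irreducible components of $Y_k$ have dimension $d$. \sm

(II) We show that $Y_k$ is connected and consists of finitely many orbits, all of even dimension. Since $G_k$ is smooth, it acts on $C=(B/\pi B)_\red$. The group $G$ is split because $A$ is strictly henselian, and $B^G=A$ by Lemma~\ref{lem:Y}(b). Thus (P) says that every element of $C^G$ has a positive power in $k$.

The idempotents of $C$ are invariant, as $G_k$ is connected. They therefore lie in $k$, and $Y_k$ is connected. An arbitrary element of $C^G$ takes only finitely many values on $Y(k)$, so it is constant. Consequently all elements of $k[X_k]^{G_k}$ are constant on $\nu(Y_k)$. By (E2), $\nu(Y_k)$ is a finite union of orbits. The same is true of $Y_k$, since $\nu$ is finite and equivariant. These orbits have even dimension by (E1) and Lemma~\ref{lem:Y}(c). \sm

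(III) The irreducible components of $Y_k$ are stable under the connected group $G_k$. By (II) each of them is the closure of an orbit, so that $d$ is even. Let $W\subset Y_k$ be the closed set of points lying on at least two components. It is $G_k$-stable and contains no component. It is thus a finite union of orbits of even dimension less than $d$, whence
\begin{equation}\label{eq:W} \dim W\le d-2. \end{equation}

Suppose that $W\neq\emptyset$. Let $\fp\in\Spec B$ be the generic point of an irreducible component of $W$, and put $D=B_\fp$. By \eqref{eq:dim} and \eqref{eq:W} we have $\dim D\ge3$. The scheme $\Spec D/\pi D$ has at least two irreducible components. None of them is reduced to the closed point, and by the choice of $\fp$ any two of them meet only in the closed point. Hence the punctured spectrum of $D/\pi D$ is disconnected.

On the other hand, $D$ is normal and excellent. Its completion $\widehat D$ is therefore a normal local ring, in particular a domain, of dimension at least $3$. By (C) the punctured spectrum of $\widehat D/\pi\widehat D$ is connected. By faithful flatness it maps onto the punctured spectrum of $D/\pi D$. This is a contradiction.

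Thus the components of $Y_k$ are pairwise disjoint, and by (II) there is only one.
\end{proof}

\begin{rem}
The normalization serves two purposes. It makes $\widehat D$ a domain, so that (C) applies, and it makes $\varphi$ open. Irreducibility of the special fibre of the orbit closure $\Spec B_0$ would not suffice for what follows, since a priori several components of $Y_k$ could lie above one orbit of $X_k$.
\end{rem}

\section{Conjugacy of pure sections}\label{sec:conj}

We return to an arbitrary base $R$ as in \eqref{setting} and combine the results of the two preceding sections.

\begin{theorem}[Transporters of pure sections]\label{thm:main}
Assume that the action of $G$ on $X$ is even. Let $x,y\in X(R)$ be pure, let $H$ be an open subgroup scheme of $Z(x)_F$, and let $\eta\in(G_F/H)(F)$ be a point above $y_F$. \sm

{\rm (a)} The morphism $T(\eta)\to S$ is surjective and universally open. \sm

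{\rm (b)} If $Z(x)_s$ is smooth for all $s\in S$, then $T(\eta)\to S$ is smooth. In particular, $x$ and $y$ are then conjugate under $G$ locally for the \'etale topology of $S$.
\end{theorem}

\begin{proof}
The morphism $T(\eta)\to S$ is a base change of $\varphi$. By Proposition~\ref{prop:open} it is universally open, and smooth in case (b). A smooth surjection has sections \'etale locally, so only surjectivity remains to be proved. The generic fibre is non-empty because $G_F\to\Ot$ is surjective. \sm

(I) Assume first that $R$ is a complete discrete valuation ring with algebraically closed residue field $k$, and let $d=\dim O$. Since $x$ and $y$ are pure and their generic fibres lie in $O$, the orbits of $x_k$ and $y_k$ have dimension $d$. By Lemma~\ref{lem:Y}(c), so have the orbits of $\varphi(1)_k$ and $\tilde\eta_k$ in $Y_k$. These two orbits coincide by Theorem~\ref{thm:irr}. Hence $\tilde\eta_k\in\varphi(G(k))$, that is, $T(\eta)(k)\ne\emptyset$. \sm

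(II) In general, let $s\in S$ be different from the generic point. There exist a complete discrete valuation ring $A$ with algebraically closed residue field and an injective local homomorphism $\mathcal O_{S,s}\to A$, see \cite[II, 7.1.7 and $0_{\rm III}$, 10.3.1]{EGA}. Let $K\supset F$ be the fraction field of $A$. The data $x_A$, $y_A$, $H_K$, $\eta_K$ satisfy the hypotheses of the theorem over $A$, and $G_K/H_K=\Ot_K$. We apply (I) and Lemma~\ref{lem:section} to them. This yields a finite extension $A'$ of $A$, with fraction field $K'$, and an element $h\in G(A')$ whose image in $\Ot(K')$ is $\eta_{K'}$.

Consider now the scheme $Y$ formed over $R$. Its $A'$-points $\varphi(h)$ and $\tilde\eta_{A'}$ agree over $K'$, and are therefore equal. Thus $h\in T(\eta)(A')$. The closed point of $\Spec A'$ lies above $s$, whence $T(\eta)_s\ne\emptyset$.
\end{proof}

We next turn to the existence of pure sections in a given orbit.

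\begin{prop}\label{prop:exist}
Assume that $R$ has dimension $1$ and that the action of $G$ on $X$ is even. Let $x\in X(R)$ be any section, with generic orbit $O$. Then the schematic closure of $O$ in $X$ contains an open subscheme $U$ with the following properties: $U_F=O$, the morphism $U\to S$ is flat and surjective, and every point of $U$ with values in a domain is pure.
\end{prop}

\begin{proof}
Let $d=\dim O$. The closure $V=\Spec B_0$ is $G$-stable, integral and flat over $R$. The fibre dimension of a group scheme of finite type is upper semicontinuous. Applying this to the stabilizer of the tautological point of $V$, we see that the points of $V$ whose orbit has dimension at least $d$ form an open subscheme $U$. The orbits in the boundary of $O$ have smaller dimension, so $U_F=O$.

Let $s\in S$ be a closed point and choose $\mathcal O_{S,s}\to A$ as in the previous proof, with residue field $k$. As $A$ is flat over $R$, the ring $B_0\ot_RA$ is the image of $A[X_A]$ in $A[G_A]$. Hence $Y(x_A,H)\to V_A$ is finite and surjective, for any choice of $H$. By Theorem~\ref{thm:irr} and Lemma~\ref{lem:Y}(c), $V_k$ has dimension $d$ and contains an orbit of dimension $d$. It follows that $U_s\ne\emptyset$ and that all orbits in $U_s$ have dimension exactly $d$.
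\end{proof}

For a complete discrete valuation ring $A$ with fraction field $K$, we denote by $\Ab$ its integral closure in an algebraic closure $\Kb$ of $K$. It is the union of the finite extensions of $A$ in $\Kb$.

\begin{cor}\label{cor:dvr}
Let $R=A$ be a complete discrete valuation ring and assume that the action of $G$ on $X$ is even. \sm

{\rm (a)} If $x,y\in X(\Ab)$ are pure, then every connected component of $\Transp(x,y)_{\Kb}$ contains an element of $G(\Ab)$. \sm

{\rm (b)} Every $G(\Kb)$-orbit which meets $X(\Ab)$ contains pure elements of $X(\Ab)$, and these form a single $G(\Ab)$-orbit.
\end{cor}

\begin{proof}
(a) Let $g\in G(\Kb)$ lie in the given component. After replacing $A$ by a finite extension, we have $x,y\in X(A)$ and $g\in G(K)$. Choose $H$ and $\eta$ as in \ref{def:T}(ii). Then $T(\eta)(\Ab)\ne\emptyset$ by Theorem~\ref{thm:main}(a) and Lemma~\ref{lem:section}.

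(b) We may assume that the orbit meets $X(A)$. Existence then follows from Proposition~\ref{prop:exist} and Lemma~\ref{lem:section}, and uniqueness follows from (a).
\end{proof}

The hypothesis on the action cannot be omitted, even if $X$ is smooth and the two sections coincide modulo $\pi$. The following example answers the version of \cite[Question~4.27]{C2} for smooth $G$-schemes in the negative. It is modelled on Mumford's non-proper action of $\SL_2$ on pairs of binary forms \cite[Example~0.4]{MFK}.

\begin{example}[Binary forms]\label{ex:counter}
Let $A$ be a complete discrete valuation ring with uniformizer $\pi$ in which $6\ne0$. Let $G=\SL_2$ act by linear substitutions on the affine space $X$ of pairs consisting of a linear form and a cubic form in the variables $u,v$. Put
\[ f_\pm=u(v\pm\pi u)(v\pm2\pi u),\qquad x=(v,f_-),\qquad y=(v,f_+). \]
The elements of $G$ fixing the form $v$ are the substitutions $\sigma_a\co(u,v)\mapsto(u+av,v)$. The coefficient of $v^3$ is $0$ in $f_\pm$, while in $\sigma_af_-$ it is
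\begin{equation}\label{eq:coef} a(1-\pi a)(1-2\pi a). \end{equation}
Hence $x_K$ has finite stabilizer. Moreover
\[ \sigma_{1/\pi}f_-=(u+v/\pi)(-\pi u)(-v-2\pi u)=f_+, \]
so that $x_K$ and $y_K$ are conjugate. In the special fibre both sections equal $(v,uv^2)$, which has trivial stabilizer. Thus $x$ and $y$ are pure and conjugate in both fibres.

Suppose that $\sigma_af_-=f_+$ with $a$ in a finite extension of $A$. Then \eqref{eq:coef} vanishes. Its last two factors are units, whence $a=0$. But $f_+-f_-=6\pi u^2v\ne0$. Therefore $x$ and $y$ are not conjugate under $G(\Ab)$.
\end{example}

\section{Applications to conjugacy classes}\label{sec:appl}

We now let $G$ act on itself by conjugation, so that $Z(x)$ is the centralizer $Z_G(x)$. Our first task is to verify the conditions of Definition~\ref{def:even}.

\subsection{Evenness of conjugation}
Let $M$ be a connected reductive group over an algebraically closed field of arbitrary characteristic. By a theorem of Lusztig \cite{Lu}, $M$ has finitely many unipotent classes. By the dimension formula of Steinberg and Spaltenstein (\cite[II, 10.15]{Sp}, see also \cite[Ch.~6]{Hu}), every unipotent $u\in M$ satisfies
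\begin{equation}\label{eq:spalt}
\dim Z_M(u)=\rank M+2\dim\mathcal B_u,
\end{equation}
where $\mathcal B_u$ is the variety of Borel subgroups of $M$ containing $u$. These two results are the only information on unipotent classes that we use.

\begin{prop}\label{prop:even}
The conjugation action of a reductive group scheme on itself is even.
\end{prop}

\begin{proof}
We may assume that $G$ is defined over an algebraically closed field. Let $g=tu$ be the Jordan decomposition of an element of $G$. The group $M=Z_G(t)^0$ is reductive, has the same rank as $G$ and contains $u$, and $\dim Z_G(g)=\dim Z_M(u)$. By \eqref{eq:spalt} the class of $g$ has dimension $(\dim G-\rank G)-2\dim\mathcal B_u$. This number is even, which proves (E1).

The element $t$ lies in the closure of the class of $g$, semisimple classes are closed, and invariant functions separate closed orbits. Hence the semisimple parts of the elements in one fibre of the quotient map are all conjugate to a fixed $t$. Every class in this fibre then contains an element $tu$ with $u\in M$ unipotent, and (E2) follows from Lusztig's theorem.
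\end{proof}

\subsection{Discrete valuation rings}
The following theorem contains the answer to \cite[Question~4.27]{C2}.

\begin{theorem}\label{thm:dvr}
Let $A$ be a complete discrete valuation ring with fraction field $K$ and residue field $k$, and let $G$ be a reductive group scheme over $A$. Let $x,y\in G(A)$ be pure sections which are conjugate under $G(\Kb)$. \sm

{\rm (a)} There exist a finite extension $A'$ of $A$ and $g\in G(A')$ with $gxg^{-1}=y$. \sm

{\rm (b)} If the centralizers of $x_K$ and $x_k$ are smooth, then $A'$ can be chosen unramified over $A$. \sm

{\rm (c)} The map $Z_G(x)(\Ab)\to\pi_0\big(Z_G(x)_{\Kb}\big)$ is surjective.
\end{theorem}

\begin{proof}
In view of Proposition~\ref{prop:even}, (a) follows from Corollary~\ref{cor:dvr}(a), and (c) is the case $y=x$ of the same result. For (b) we choose $H$ and $\eta$ as in \ref{def:T}(i). By Theorem~\ref{thm:main}, $T(\eta)$ is smooth over $A$ with non-empty special fibre. This fibre has a point over a finite separable extension of $k$, and the point lifts by Hensel's lemma.
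\end{proof}

\begin{example}[$\SL_2$ in characteristic $2$]
The smoothness assumption in (b) is needed. Let $A=k[[\pi]]$ with $k$ algebraically closed of characteristic $2$, and consider
\[ x=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad y=\begin{pmatrix}1&1+\pi\\0&1\end{pmatrix} \]
in $\SL_2(A)$. Both sections are regular unipotent in each fibre, hence pure. The elements of $\SL_2(\Kb)$ conjugating $x$ to $y$ are the upper triangular matrices with diagonal $(a,a^{-1})$ and $a^2=1+\pi$. Every extension $A'$ as in (a) is therefore inseparable.
\end{example}

\subsection{Holomorphic families}
For $G=\GL_n$ the next result is a form of Wasow's theorem \cite{Wa,Le}.

\begin{theorem}\label{thm:wasow}
Let $G$ be a connected reductive group over $\CC$, let $N$ be a normal complex space, and let $x,y\co N\to G$ be holomorphic. Assume that the centralizers of $x(n)$ and $y(n)$ have a fixed dimension $m$ for all $n\in N$, and that $x(n)$ and $y(n)$ are conjugate for all $n$ in a dense subset of $N$. Then every point of $N$ has a neighbourhood on which $y=gxg^{-1}$ for a holomorphic map $g$ with values in $G$.
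\end{theorem}

\begin{proof}
The local ring $R$ of $N$ at the given point is an excellent normal henselian domain with residue field $\CC$. We view $x$ and $y$ as elements of $G(R)$. Let $\Sigma\subset G\times G$ be the constructible set of pairs of conjugate elements with centralizers of dimension $m$. Let $\xi\in G\times G$ be the image under $(x,y)$ of the generic point of $\Spec R$, and let $V$ be the closure of $\xi$, so that $\CC[V]\subset R$.

We claim that $\xi\in\Sigma$. Otherwise some non-zero $f\in\CC[V]$ vanishes on $\Sigma\cap V$. The holomorphic function $f\circ(x,y)$ then vanishes on a dense subset of a neighbourhood of our point. Its germ is zero, which contradicts $\CC[V]\subset R$.

Thus $x$ and $y$ are conjugate in the geometric generic fibre. Their centralizers have dimension $m$ at the generic point and at the closed point of $\Spec R$, hence everywhere by semicontinuity. They are smooth in every fibre, since the characteristic is $0$. With $\eta$ as in \ref{def:T}(i), Theorem~\ref{thm:main} shows that $T(\eta)$ is smooth and surjective over $R$. By Hensel's lemma it has an $R$-point, which is the germ of the required map $g$.
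\end{proof}

\section{A canonical form over the algebraic integers}\label{sec:global}

In this last section we treat all primes at once. We denote by $\Zb$ the ring of all algebraic integers. The passage from local to global is provided by Rumely's theorem \cite{Ru}, in the form given in \cite[Th.~1.7]{MB}: \sm

(R) {\em Let $R$ be the ring of integers of a number field and let $T$ be an irreducible separated $R$-scheme of finite type. If $T\to\Spec R$ is surjective and has geometrically irreducible generic fibre, then $T(\Zb)\ne\emptyset$.} \sm

Centralizers are often disconnected, so (R) cannot be applied to a whole transporter. One needs a single component which has integral points at every prime. This is the reason why we allowed the covers $G_F/H$ of the orbit in \S\ref{sec:closures}.

\begin{definition}[Integral classes]
Let $G$ be a split reductive group scheme over $\ZZ$, and fix a faithful representation of $G_\QQ$. We call a conjugacy class of $G(\Qb)$ {\em integral} if the eigenvalues of its elements are units of $\Zb$.
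\end{definition}

\begin{lemma}\label{lem:integral}
A conjugacy class of $G(\Qb)$ is integral if and only if it meets $G(\Zb)$.
\end{lemma}

\begin{proof}
The representation has a $G$-stable lattice, so the eigenvalues of an element of $G(\Zb)$ are units. Conversely, fix a split maximal torus of $G$ and a system of positive roots, with root homomorphisms $u_\alpha$. Every class contains an element $t\prod_{\alpha>0}u_\alpha(c_\alpha)$ with $t$ in the torus and $c_\alpha\in\Qb$. Its eigenvalues are the values at $t$ of the weights of the representation, and these weights generate the character group. If the class is integral, it follows that $t\in G(\Zb)$. Let $\lambda$ be a cocharacter with $\langle\alpha,\lambda\rangle>0$ for all $\alpha>0$. Conjugation by $\lambda(n)$ fixes $t$ and multiplies $c_\alpha$ by $n^{\langle\alpha,\lambda\rangle}$. For a suitable positive integer $n$ the result lies in $G(\Zb)$.
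\end{proof}

\begin{theorem}\label{thm:global}
Let $G$ be a split reductive group scheme over $\ZZ$ and let $\mathcal C$ be an integral conjugacy class of $G(\Qb)$. \sm

{\rm (a)} There exists $x\in\mathcal C\cap G(\Zb)$ which is pure, that is, whose conjugacy class modulo every maximal ideal of $\Zb$ has dimension $\dim\mathcal C$. \sm

{\rm (b)} Any two such elements are conjugate under $G(\Zb)$. \sm

{\rm (c)} For such an $x$, every connected component of $Z_G(x)_{\Qb}$ contains an element of $G(\Zb)$.
\end{theorem}

\begin{proof}
The conjugation action is even by Proposition~\ref{prop:even}.

(a) By Lemma~\ref{lem:integral}, $\mathcal C$ meets $G(R)$ for the ring of integers $R$ of some number field $F$. The scheme $U$ of Proposition~\ref{prop:exist} is integral and surjective over $R$. Its generic fibre is the geometrically irreducible orbit $O$, with $O(\Qb)=\mathcal C$. By (R) it has a $\Zb$-point, and this point is pure. \sm

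(b), (c) Let $x,y\in\mathcal C\cap G(\Zb)$ be pure, and let $g\in G(\Qb)$ be any element with $gxg^{-1}=y$. Choose $F$ so large that $x,y\in G(R)$ and $g\in G(F)$. Since $\Spec\Zb\to\Spec R$ is surjective, $x$ and $y$ are pure over $R$. We take $H$ and $\eta$ as in \ref{def:T}(ii). By Theorem~\ref{thm:main}(a), $T(\eta)\to\Spec R$ is surjective and open. By openness its generic fibre $gH$ is dense in $T(\eta)$. This fibre is geometrically irreducible, so $T(\eta)$ is irreducible and (R) applies. We obtain an element of $G(\Zb)$ which conjugates $x$ to $y$ and lies in the same component of $\Transp(x,y)_{\Qb}$ as $g$. This proves (b), and for $y=x$ it proves (c).
\end{proof}

\begin{example}[$\GL_n$]
Let $f_1\mid f_2\mid\cdots\mid f_r$ be the invariant factors of an integral class of $\GL_n(\Qb)$. They are monic polynomials over $\Zb$ whose constant terms are units. Let $x$ be the block diagonal matrix formed by their companion matrices. Modulo any maximal ideal the $f_i$ still divide one another, so they are the invariant factors of the reduction of $x$. The dimension of the centralizer of a matrix depends only on the degrees of its invariant factors. Hence $x$ is pure, and the element singled out by Theorem~\ref{thm:global} is the rational canonical form.
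\end{example}

For the regular classes of a simply connected group, the role of the companion matrices is played by Steinberg's cross-section \cite{St}. Theorem~\ref{thm:global} applies to every integral class, but it does not give a formula for the representative.

\end{document}
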